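\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Brr}[1]{{}_{#1}\!\Br}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[The $p^n$ torsion of the Brauer group: a short proof]
{A short proof of the representation theorem for the $p^n$ torsion of
the Brauer group in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a field $K$ of characteristic $p$, Kato described $\Brr p(K)$ by
means of $1$-forms. Beli extended this description by showing that
$\Brr{p^n}(K)$ is the quotient of the group $\Omega^1(W_n(K))$ by the
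relations
$$Fa\diff b=a\diff Vb,\qquad \wp([x])\dlog[y]=0.$$

We give a short proof of Beli's theorem which does not assume the case
$n=1$. The isomorphism is constructed from two calculations: the product
of the roots of one polynomial, and the Leibniz rule on a multiplicative
monoid of Witt vectors.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $p$. The Artin--Schreier symbol
$[\cdot,\cdot)_p$ links the Brauer group of $K$ to its differential
forms. By a theorem of Kato [GS, Theorem 9.2.4], the rule
$a\dlog b\mapsto[a,b)_p$ identifies the $p$-torsion subgroup $\Brr p(K)$
with the quotient of $\Omega^1(K)$ by the subgroup generated by the forms
$\diff a$ and $(a^p-a)\dlog b$. Beli [B1, Theorem 4.10] obtained such a
presentation of $\Brr{p^n}(K)$ for every $n$, with $K$ replaced by the
ring $W_n(K)$ of Witt vectors of length $n$. His result is Theorem 4.5
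below. We first list the standard facts that our proof uses, and then
compare it with the earlier ones.

For a commutative ring $R$, let $\Omega^1(R)$ be its module of K\"ahler
differentials over $\ZZ$, and put $\dlog u=u^{-1}\diff u$ for a unit $u$.
If $I$ is an ideal, the conormal sequence [M, Theorem 25.2] gives
\begin{equation}\label{conormal}
\Omega^1(R/I)=\Omega^1(R)/(I\,\Omega^1(R)+\diff I).
\end{equation}

The ring $W(K)$ of $p$-typical Witt vectors has the ring endomorphism
$F$, which raises each coordinate to the $p$th power, and the additive
shift $V$. Both act on $W_n(K)=W(K)/V^nW(K)$. We write $\wp=F-1$ and
$[x]=(x,0,0,\ldots)$. One has
\begin{equation}\label{witt}
FV=VF=p,\qquad (V^ia)\,b=V^i(a\,F^ib),\qquad [xy]=[x][y],
\end{equation}
and $a=\sum_{j<n}V^j[a_j]$ for $a=(a_0,\ldots,a_{n-1})\in W_n(K)$.

We also use the description of Witt addition by power series
[He, \S1]. Let $m=p^{n-1}$. Every $g\in R[T]/(T^{m+1})$ with constant
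term $1$ factors uniquely as $\prod_{i=1}^m(1-c_iT^i)$. Put
$\pi(g)=(c_1,c_p,\ldots,c_{p^{n-1}})\in W_n(R)$. Then $\pi$ is natural
in $R$, and
\begin{equation}\label{pi}
\pi(gh)=\pi(g)+\pi(h),\qquad \pi(1-bT)=[b].
\end{equation}
Indeed, the ghost components of $\pi(g)$ are the coefficients of
$T,T^p,\ldots,T^m$ in $-Tg'/g$.

For $a\in W_n(K)$ and $b\in K^\times$, Witt [W] defined a central simple
algebra of degree $p^n$. Its generators are the commuting coordinates of
a vector $x=(x_0,\ldots,x_{n-1})$ and an element $y$, and its relations
are
$$\wp(x)=a,\qquad y^{p^n}=b,\qquad yxy^{-1}=x+1.$$
Its class $[a,b)_{p^n}\in\Brr{p^n}(K)$ is additive in $a$ and
multiplicative in $b$, and satisfies Witt's rules
\begin{equation}\label{rules}
[Fa,b)_{p^n}=[a,b)_{p^n}=[(0,a_0,\ldots,a_{n-1}),b)_{p^{n+1}}.
\end{equation}
Since $FV=p$, these imply
\begin{equation}\label{V}
[V^ia,b)_{p^n}=p^i[a,b)_{p^n}=[a,b^{p^i})_{p^n},
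\qquad p^{n-1}[a,b)_{p^n}=[a_0,b)_p.
\end{equation}
We need the norm criterion for cyclic algebras in the following form.

\begin{proposition}\label{norm}
Let $a\in W_n(K)$ and let $E/K$ be a finite extension. If $a=\wp(x)$ for
some $x\in W_n(E)$, then $[a,b)_{p^n}=0$ for all
$b\in\N_{E/K}(E^\times)$.
\end{proposition}

\begin{proof}
If $x_0\notin K$, then $L=K(x_0,\ldots,x_{n-1})$ is cyclic of degree
$p^n$ over $K$ [W, Satz 13], and Witt's algebra is a cyclic algebra
$(L/K,\sigma,b)$. It splits because $b$ is a norm from $L\subseteq E$
[GS, Corollary 4.7.5]. If $x_0\in K$, subtract $[x_0]$ from $x$ and
$\wp([x_0])$ from $a$. Both vectors then begin with $0$, and
\eqref{rules} reduces us to length $n-1$. For $n=1$ we are left with
$a=0$.
\end{proof}

The proof in [B1] begins with the relation $[[b],b)_{p^n}=0$. This is
obtained by a simultaneous induction with a stronger statement, and a
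second time by class field theory. A symbol $((\cdot,\cdot))_{p^n}$ on
pairs of Witt vectors is then defined by a formula, and is shown to be
skew-symmetric and bilinear, to satisfy a three-term identity, to make
$F$ and $V$ adjoint, and to be compatible with changes of $n$. Finally
the theorem is reduced to Kato's, whose proof in [GS] depends on the
Jacobson--Cartier theorem on logarithmic forms. In [B2] Beli constructs
symbols with the same properties from Weyl algebras. There is also an
older presentation of $\Brr{p^n}(K)$ as a quotient of
$W_n(K)\otimes K^\times$, due to Kato [K], which belongs to de Rham--Witt
theory. See [AJO] for recent work in that setting.

We keep from [B1] the formula for the symbol, the idea of starting from
$[[b],b)_{p^n}=0$, and the reduction modulo $p$. The proof is simplified
in three places.
\begin{itemize}
\item In \S2 the relation $[[b],b)_{p^n}=0$ is read off from the first
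and last coefficients of one polynomial, for all $n$ at once.
\item In \S3 the map on $\Omega^1(W_n(K))$ is defined on a monoid ring
and descends by \eqref{conormal}. A single identity has to be checked,
in place of the list of properties above.
\item In \S4 the case $n=1$ is proved directly, so that neither Kato's
theorem nor the Jacobson--Cartier theorem is needed. A reader who
prefers to quote Kato's theorem, as [B1] does, can skip the proofs of
Lemmas \ref{onto} and \ref{kernel}.
\end{itemize}
Those two proofs use the classical methods of Teichm\"uller and Albert
[A, Chapter VII], Jacobson [J] and Hochschild [Ho], and we claim no
novelty for them. The polynomial of \S2 comes from the Lang isogeny of the
group of truncated power series, and is a variant of the Carlitz
polynomials of explicit class field theory [Ha]. Monoid rings were used
to describe Witt vectors by Cuntz and Deninger [CD].

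\section{The key relation}

We show that, up to sign, a power of $b$ with exponent prime to $p$ is a
product of norms to which Proposition \ref{norm} applies.

\begin{lemma}\label{key}
We have $[[b],b)_{p^n}=0$ for all $b\in K^\times$.
\end{lemma}

\begin{proof}
Let $m=p^{n-1}$ and $f(X)=(X-X^p)/b$. Write $f_i$ for the $i$th iterate
of $f$, with $f_0(X)=X$. Let $\theta$ be any root of $f_m(X)-1$, and put
$g_i=f_{m-i}(\theta)$ for $0\le i\le m$. Then $g_0=1$ and
$f(g_i)=g_{i-1}$, that is, $g_i^p=g_i-bg_{i-1}$, for $1\le i\le m$. In
terms of $g=\sum_{i=0}^mg_iT^i$ this says
$$\sum_{i=0}^mg_i^pT^i\equiv(1-bT)\,g\pmod{T^{m+1}}.$$
Apply $\pi$. By \eqref{pi} and naturality, $F\pi(g)=[b]+\pi(g)$ in
$W_n(K(\theta))$. So Proposition \ref{norm} gives
$$[[b],\N_{K(\theta)/K}(\theta))_{p^n}=0.$$

The polynomial $f_m(X)-1$ has constant term $-1$ and leading coefficient
$\pm b^{-e}$, where $e=1+p+\cdots+p^{m-1}$. The product of its roots is
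therefore $\pm b^e$. Grouping the roots by irreducible factors over $K$,
we see that $\pm b^e$ is a product of norms $\N_{K(\theta)/K}(\theta)$.
Hence $[[b],\pm b^e)_{p^n}=0$. The sign can be dropped because
$-1=(-1)^{p^n}$ in $K$. Thus $[[b],b)_{p^n}$ is killed by the coprime
integers $e$ and $p^n$.
\end{proof}

\section{The symbol $((\cdot,\cdot))_{p^n}$}

To define a map on $1$-forms which vanishes on exact forms, one does not
have to check the additive relations among the elements being
differentiated. The next lemma makes this precise. It takes the place of
the passage from skew-symmetry to bilinearity in [B1].

\begin{lemma}\label{monoid}
Let $R$ be a commutative ring and $S\to(R,\cdot)$ a morphism of
commutative monoids whose image generates $(R,+)$. Denote an element of
$S$ and its image by the same letter. Let $B$ be an abelian group, and
let $\varphi:R\times S\to B$ be additive in the first variable, with
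$$\varphi(a,st)=\varphi(as,t)+\varphi(at,s),\qquad\varphi(1,s)=0$$
for all $a\in R$ and $s,t\in S$. Then there is a unique group morphism
$\Omega^1(R)\to B$ such that $a\diff s\mapsto\varphi(a,s)$.
\end{lemma}

\begin{proof}
Write $R=P/I$, where $P=\ZZ[S]$ is the monoid ring. As $S$ is a
$\ZZ$-basis of $P$, a derivation of $P$ is the same as a map on $S$
obeying the Leibniz rule. So the $P$-module $\Omega^1(P)$ has generators
$\diff s$ and defining relations $\diff(st)=s\diff t+t\diff s$. By the
first condition, $a\diff s\mapsto\varphi(a\bmod I,s)$ defines a group
morphism $\Omega^1(P)\to B$. It kills $I\,\Omega^1(P)$ by construction.
By the second condition it kills $\diff P$, and in particular $\diff I$.
So it descends to $\Omega^1(R)$ by \eqref{conormal}. It is unique because
the forms $a\diff s$ generate the group $\Omega^1(R)$.
\end{proof}

\begin{proposition}\label{alpha}
There is a unique group morphism
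$\alpha_{p^n}:\Omega^1(W_n(K))\to\Brr{p^n}(K)$ such that
\begin{equation}\label{def}
\alpha_{p^n}(a\diff V^j[y])=[(F^ja)[y],y)_{p^n}
\end{equation}
for all $a\in W_n(K)$, $y\in K^\times$ and $j\ge0$.
\end{proposition}

\begin{proof}
Let $S=\{V^j[y]:j\ge0,\ y\in K^\times\}$, taken inside the untruncated
ring $W(K)$, so that $V^j[y]$ determines $j$ and $y$. If $s=V^i[x]$ and
$t=V^j[y]$, then \eqref{witt} gives
$$st=V^{i+j}[z],\qquad\text{where }z=x^{p^j}y^{p^i}.$$
So $S$ is a monoid, and its image generates $(W_n(K),+)$. Define
$\varphi(a,V^j[y])$ to be the right side of \eqref{def}. It is additive
in $a$, and $\varphi(1,V^j[y])=0$ by Lemma \ref{key}.

By \eqref{witt} we also have $F^j(as)\,[y]=V^i((F^{i+j}a)[z])$. So
\eqref{V} gives the first of the formulas
$$\varphi(as,t)=[(F^{i+j}a)[z],y^{p^i})_{p^n},\qquad
\varphi(at,s)=[(F^{i+j}a)[z],x^{p^j})_{p^n},$$
and the second follows on exchanging $s$ and $t$. Their sum is
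$[(F^{i+j}a)[z],z)_{p^n}=\varphi(a,st)$. Now apply Lemma \ref{monoid}.
\end{proof}

Expanding $b=\sum_jV^j[b_j]$, we obtain for all $a,b\in W_n(K)$
\begin{equation}\label{symbol}
\alpha_{p^n}(a\diff b)=((a,b))_{p^n}
:=\sum_{0\le j<n,\ b_j\ne0}[(F^ja)[b_j],b_j)_{p^n}.
\end{equation}
This is the symbol of [B1, Definition 1], so our map is the one
considered there. The case $j=0$ of \eqref{def} gives
\begin{equation}\label{log}
\alpha_{p^n}(a\dlog[y])=[a,y)_{p^n}.
\end{equation}

\section{Proof of the representation theorem}

\begin{definition}
Let $G_n=\Omega^1(W_n(K))/M_n$, where $M_n$ is the subgroup generated by
$$Fa\diff b-a\diff Vb\quad(a,b\in W_n(K)),\qquad
\wp([x])\dlog[y]\quad(x\in K,\ y\in K^\times).$$
\end{definition}

We write $\omega\mapsto\bar\omega$ for the map
$\Omega^1(W_n(K))\to\Omega^1(K)$ induced by $a\mapsto a_0$. It sends
$M_n$ into $M_1$.

\begin{lemma}\label{reduce}
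The map $\alpha_{p^n}$ factors through $G_n$, and
$p^{n-1}\alpha_{p^n}(\omega)=\alpha_p(\bar\omega)$ for all $\omega$.
\end{lemma}

\begin{proof}
The form $Fa\diff b-a\diff Vb$ is additive in $b$. For $b=V^j[y]$ its two
terms have the same image, by \eqref{def}. The other generators of $M_n$
are killed by \eqref{log} and \eqref{rules}.

Both sides of the asserted formula thus vanish on $M_n$. By \eqref{log}
and \eqref{V} they agree on the forms $a\dlog[y]$. These generate $G_n$,
because $a\diff V^j[y]=(F^ja)[y]\dlog[y]$ in $G_n$.
\end{proof}

The next two lemmas make up the case $n=1$.

\begin{lemma}\label{onto}
The map $\alpha_p:\Omega^1(K)\to\Brr p(K)$ is surjective.
\end{lemma}

\begin{proof}
Let $K_s$ be a separable closure of $K$. The $p$th power map of
$K_s^\times$ is the inclusion into $(K_s^{1/p})^\times$ followed by an
isomorphism of Galois modules. Taking $H^2$, we see that $K^{1/p}$ splits
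every $\xi\in\Brr p(K)$. So $\xi$ is split by some
$K(b_1^{1/p},\ldots,b_r^{1/p})$ with $b_i\in K^\times$. We show by
induction on $r$, for all $K$, that a class split by this field has the
form $\sum_i[a_i,b_i)_p$. By \eqref{log} this suffices.

Let $r=1$ and $\xi\ne0$. Then $\xi$ is the class of a division algebra
$A$ of degree $p$ with a maximal subfield $K(y)$, where $y^p=b_1$.
Conjugation by $y$ is a map $\sigma\ne1$ with $(\sigma-1)^p=0$. So there
is $w\in A$ such that $v=\sigma w-w$ is nonzero and fixed by $\sigma$.
Then $x=wv^{-1}$ satisfies $yxy^{-1}=x+1$. The division subalgebra
generated by $x$ and $y$ strictly contains $K(y)$, so it is $A$. The
element $a_1=x^p-x$ commutes with $x$ and $y$, so it lies in $K$. Hence
$\xi=[a_1,b_1)_p$.

For $r>1$ put $E=K(b_r^{1/p})$. By induction and \eqref{rules},
$\xi_E=\sum_{i<r}[e_i,b_i)_p=\sum_{i<r}[e_i^p,b_i)_p$ with $e_i\in E$.
Since $e_i^p\in K$, we can form $\xi-\sum_{i<r}[e_i^p,b_i)_p$ in
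$\Br(K)$. It is split by $E$, and the case $r=1$ applies.
\end{proof}

For the kernel we use Jacobson's formula. If $D$ is a derivation of a
field $L$ of characteristic $p$, and $u\in L$ acts by multiplication,
then
\begin{equation}\label{jacobson}
(D+u)^p=D^p+D^{p-1}(u)+u^p
\end{equation}
as operators on $L$. To see this, put $X=D+\lambda u$ with $\lambda$ a
central variable. The derivative of $X^p$ with respect to $\lambda$ is
$\sum_{k<p}X^kuX^{p-1-k}=(\ad X)^{p-1}(u)=D^{p-1}(u)$. Hence
$X^p=D^p+\lambda D^{p-1}(u)+\lambda^pu^p$.

\begin{lemma}\label{kernel}
Every $\omega\in\Omega^1(K)$ with $\alpha_p(\omega)=0$ has the form
$\diff h+\sum_i\wp(c_i)\dlog b_i$, with $h,c_i\in K$ and
$b_i\in K^\times$.
\end{lemma}

\begin{proof}
Write $\omega=\sum_{i=1}^ra_i\dlog b_i$ with the $\diff b_i$ linearly
independent over $K$. Let $A$ be the tensor product of the algebras
defining the classes $[a_i,b_i)_p$, with generators $x_i,y_i$. By
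independence, $b_i\notin K^p(b_1,\ldots,b_{i-1})$ for each $i$. So
$L=K[y_1,\ldots,y_r]$ is a field of degree $p^r$, with basis
$y^J=\prod_iy_i^{J_i}$, $0\le J_i<p$. The commutator with $x_i$ induces a
$K$-derivation $D_i$ of $L$, given by $D_i(y^J)=-J_iy^J$. The $D_i$
commute, and $D_i^p=D_i$.

By hypothesis $A$ is split, so it has a module of dimension $p^r$ over
$K$. This module is a line over $L$, and we identify it with $L$. The
operator $x_i-D_i$ is then $L$-linear, so $x_i$ acts as $D_i+u_i$ for
some $u_i=\sum_Ju_{i,J}y^J\in L$. The relation $x_ix_j=x_jx_i$ gives
$D_i(u_j)=D_j(u_i)$, that is, $J_iu_{j,J}=J_ju_{i,J}$. Hence for each
$J\ne0$ there is $z_J\in K$ with $u_{i,J}=-J_iz_J$ for all $i$. In other
words,
$$u_i=c_i+D_i(z),\qquad\text{where }c_i=u_{i,0}\in K,\quad
z=\sum_{J\ne0}z_Jy^J.$$
In particular $D_i^{p-1}(u_i)=D_i(z)$, and \eqref{jacobson} yields
$$a_i=x_i^p-x_i=D_i^{p-1}(u_i)+u_i^p-u_i
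=\wp(c_i)+(D_i(z))^p=\wp(c_i)-\sum_{J\ne0}J_iz_J^pb^J.$$
Multiply by $\dlog b_i$ and sum over $i$. This gives the claim with
$h=-\sum_{J\ne0}z_J^pb^J$.
\end{proof}

We return to arbitrary $n$. The calculation in the next proof follows
[B1, Lemmas 4.4 and 4.9].

\begin{lemma}\label{modp}
If $\omega\in G_n$ and $p^{n-1}\alpha_{p^n}(\omega)=0$, then
$\omega\in pG_n$.
\end{lemma}

\begin{proof}
Exact forms vanish in $G_n$, since
$\diff a=(F^n1)\diff a=\diff V^na=0$. Hence $a\diff b=-b\diff a$ in
$G_n$. Writing $b=[b_0]+Vb'$, we find
$$Va\diff b=-b\diff Va=-Fb\diff a=a\diff Fb
=a\diff([b_0]^p+pb')\in pG_n.$$
By \eqref{conormal}, applied to $I=VW_n(K)$, the kernel of
$\Omega^1(W_n(K))\to\Omega^1(K)$ therefore maps into $pG_n$.

Represent $\omega$ by a form, denoted by the same letter. By Lemmas
\ref{reduce} and \ref{kernel},
$\bar\omega=\diff h+\sum_i\wp(c_i)\dlog b_i$. The form
$\omega-\diff[h]-\sum_i\wp([c_i])\dlog[b_i]$ lies in the kernel just
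considered, and it has the same class in $G_n$ as $\omega$.
\end{proof}

\begin{theorem}[Beli]\label{main}
For every field $K$ of characteristic $p$ and every $n\ge1$, the rule
$a\diff b\mapsto((a,b))_{p^n}$ defines an isomorphism
$\alpha_{p^n}:G_n\to\Brr{p^n}(K)$.
\end{theorem}

\begin{proof}
The map $\alpha=\alpha_{p^n}$ is well defined by \eqref{symbol} and Lemma
\ref{reduce}.

Let $0\ne\omega\in G_n$. Since $p^nG_n=0$, we can write $\omega=p^k\eta$
with $0\le k<n$ and $\eta\notin pG_n$. By Lemma \ref{modp},
$p^{n-1-k}\alpha(\omega)=p^{n-1}\alpha(\eta)\ne0$. So $\alpha$ is
injective.

Let $\xi\in\Br(K)$ be killed by $p^k$, where $1\le k\le n$. By Lemmas
\ref{reduce} and \ref{onto}, and because $\omega\mapsto\bar\omega$ is
onto, $p^{k-1}\xi=p^{n-1}\alpha(\omega)$ for some $\omega$. Then
$\xi-\alpha(p^{n-k}\omega)$ is killed by $p^{k-1}$. By induction on $k$,
the class $\xi$ lies in the image of $\alpha$.
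\end{proof}

\end{document}
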